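\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\ind}{\mathrm{ind}_M}
\newcommand{\inds}{\mathrm{ind}^*_M}
\newcommand{\fp}{\mathrm{f.p.}\!}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hess}{Hess}

\title{Morse indices in the two-dimensional Gel'fand problem:\\ an exact formula and a sharp bound}
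\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the solutions of the planar Gel'fand problem blowing up at a given configuration, degenerate or not, correspond to the critical points of a real analytic deformation of the vortex Hamiltonian. Their Morse indices are given exactly by this deformation. We also prove that every solution, blowing up or not, has augmented Morse index at most its mass divided by $4\pi$ plus the number of holes of the domain.
\end{abstract}

\section{Introduction}

We are concerned with the Morse index of the solutions of
\begin{equation}\label{G}
-\Delta u=\la e^u\quad\text{in }\Om,\qquad u=0\quad\text{on }\de\Om,
\end{equation}
for $\la>0$ and a smooth bounded domain $\Om\subset\R^2=\C$. A solution defines a metric $\frac\la2e^u|dz|^2$ of curvature one. We call $\sigma(u)=\la\int_\Om e^u$ its mass.

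Let $G(x,y)=-\frac1{2\pi}\log|x-y|+K(x,y)$ be the Dirichlet Green function of $\Om$, and $R(x)=K(x,x)$. For an $m$-tuple $\xi=(\xi_1,\dots,\xi_m)$ of distinct points of $\Om$ put
\[
U_\xi=8\pi\sum_{j}G(\cdot,\xi_j),\qquad
H^m(\xi)=\frac12\sum_jR(\xi_j)+\frac12\sum_{i\ne j}G(\xi_i,\xi_j).
\]
Nagasaki and Suzuki \cite{NS} proved that if $u_n$ solves \eqref{G} with $\la=\la_n\to0$, then along a subsequence $\sigma(u_n)\to8\pi m$ with $m\in\{0,1,\dots,\infty\}$. When $0<m<\infty$, there is a critical point $\ka$ of $H^m$ such that
\begin{equation}\label{blow}
u_n\to U_\ka\quad\text{in }C^2_{loc}(\overline\Om\setminus\{\ka_1,\dots,\ka_m\}).
\end{equation}
We say that $u_n$ \emph{blows up at $\ka$} if $\la_n\to0$ and \eqref{blow} holds. At a non-degenerate critical point such solutions exist \cite{BP}, are non-degenerate \cite{GOS} and are unique \cite{BJLY}.

Given a solution $u$, let $\mu^1<\mu^2\le\cdots$ be the eigenvalues of
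\[
-\Delta v=\mu\,\la e^uv\quad\text{in }\Om,\qquad v=0\quad\text{on }\de\Om,
\]
and set $\ind(u)=\#\{k:\mu^k<1\}$ and $\inds(u)=\#\{k:\mu^k\le1\}$. For a function $F$ on an open subset of $\R^{2m}$, we write $\ind\{F(\xi)\}$ and $\inds\{F(\xi)\}$ for the numbers of negative and of non-positive eigenvalues of $\Hess F(\xi)$. Gladiali, Grossi, Ohtsuka and Suzuki \cite[Theorem 1.1]{GGOS}, extending the case $m=1$ of \cite{GG}, proved that if $u_n$ blows up at $\ka$, then for large $n$
\begin{equation}\label{old}
m+\ind\{-H^m(\ka)\}\le\ind(u_n)\le\inds(u_n)\le m+\inds\{-H^m(\ka)\}.
\end{equation}
They noted that both indices therefore lie between $m$ and $3m$. These inequalities leave the index undetermined when $\ka$ is degenerate, and they say nothing about a solution at a given value of $\la$. We address both points.

For a function singular at $\xi_1,\dots,\xi_m$ whose integral over $\Om\setminus\bigcup_jB_\ep(\xi_j)$ has the form $c_2\ep^{-2}+c_1\log\ep+c_0+o(1)$, we call $c_0$ the finite part of its integral. Set
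\[
D(\xi)=\fp\int_\Om e^{U_\xi}.
\]
Our main result replaces \eqref{old} by two equalities.

\begin{theorem}\label{t1}
Let $m\ge1$ and let $\ka$ be any critical point of $H^m$. There are $\la_0>0$, a neighbourhood $\mathcal U$ of $\ka$ and a real analytic function $(\la,\xi)\mapsto H^m_\la(\xi)$ on $(-\la_0,\la_0)\times\mathcal U$, with
\begin{equation}\label{exp}
H^m_\la=H^m+\frac{\la}{64\pi^2}\,D+O(\la^2),
\end{equation}
such that the following holds. For $0<\la<\la_0$ there is an injective map $\xi\mapsto u_{\la,\xi}$ from the critical points of $H^m_\la$ in $\mathcal U$ to the solutions of \eqref{G}, and:
\begin{itemize}
\item[i)] a sequence of solutions $u_n$ with $\la_n\to0$ blows up at $\ka$ if and only if $u_n=u_{\la_n,\xi_n}$ for large $n$, with $\xi_n\to\ka$;
\item[ii)] for each of these critical points,
\begin{equation}\label{exact}
\begin{aligned}
\ind(u_{\la,\xi})&=m+\ind\{-H^m_\la(\xi)\},\\
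\inds(u_{\la,\xi})&=m+\inds\{-H^m_\la(\xi)\}.
\end{aligned}
\end{equation}
\end{itemize}
\end{theorem}

The expansion \eqref{exp} is the beginning of a convergent power series. It contains no powers of $\log\la$, and it may be differentiated any number of times. In particular $\Hess H^m_{\la_n}(\xi_n)\to\Hess H^m(\ka)$, so \eqref{exact} implies \eqref{old}.

No exact formula can involve $\ka$ alone. In Example \ref{ex1} we use \eqref{exp} to find a simply connected domain with two families of non-degenerate solutions which blow up at the same point and have indices $1$ and $2$. The range of the index is as follows.

\begin{corollary}\label{c1}
If $u_n$ blows up at $m$ points, then $m\le\ind(u_n)\le\inds(u_n)\le2m$ for large $n$. Every integer in $[m,2m]$ is the Morse index of such a sequence in some simply connected domain.
\end{corollary}

The next theorem involves no limit. It applies to every solution, including those of sequences with $m=\infty$.

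\begin{theorem}\label{t2}
Suppose that $\de\Om$ has $h+1$ components. For every solution $u$ of \eqref{G} and every integer $l\ge1$,
\[
\#\Big\{k:\mu^k\le\frac{l(l+1)}2\Big\}\le\frac{l(l+1)}2\cdot\frac{\sigma(u)}{4\pi}+lh .
\]
In particular
\begin{equation}\label{univ}
\inds(u)\le\frac{\sigma(u)}{4\pi}+h .
\end{equation}
\end{theorem}

By Corollary \ref{c1}, the constant $1/4\pi$ in \eqref{univ} is optimal, even for arbitrarily large mass. The term $h$ cannot be lowered for annuli (Example \ref{ex3}). In simply connected domains, we can replace the condition ``for large $n$'' in Corollary \ref{c1} by an explicit one.

\begin{theorem}\label{t3}
Let $\Om$ be simply connected and $\la|\de\Om|^2<8\pi^2$. For every solution $u$ of \eqref{G} there is an integer $m\ge0$ such that
\[
|\sigma(u)-8\pi m|<\sqrt{2\la}\,|\de\Om|<4\pi,\qquad m\le\ind(u)\le\inds(u)\le2m .
\]
The constant $8\pi^2$ is optimal.
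\end{theorem}

To prove Theorem \ref{t1} we cut $\Om$ along small fixed circles around the points $\ka_j$ and use exact solutions inside them. In terms of the data on these circles, $\la=0$ is a regular value of the parameter. Theorem \ref{t2} comes from the Riemann--Roch theorem, applied to a connection whose curvature has rank one.

\begin{remark}
The later results known to us either refine the first $m$ eigenvalues \cite{GGO} or concern other equations. For instance, \cite{AHWZ} computes indices for a mean field equation at non-degenerate critical points. The reduced functionals of \cite{DKM,EGP} are compared there with $H^m$ in the $C^1$ norm, which does not control Hessians. Several families blowing up at one degenerate point were found in \cite{BGP}, for an equation with a non-constant coefficient.

Liouville's formula was used to construct large solutions in \cite{We,BP}, and the ordinary differential equation in Proposition \ref{p-seq} is the one used in \cite{NS}. At critical points of $H^1$, the function $D$ is, up to normalization, the quantity introduced in \cite{CCL}. The bound $2m$ in Corollary \ref{c1} rests on the plurisubharmonicity of $-H^m$, an observation of Flucher and Gustafsson (see \cite{FW}). That bound can also be deduced from their observation and \eqref{old}.
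\end{remark}

\begin{remark}
For $h=0$, inequality \eqref{univ} says that $\mu^k>1$ whenever $\sigma(u)<4\pi k$. The cases $k=1$ and $k=2$ are due to Bandle \cite{Ba} and Suzuki \cite{Su}, who used isoperimetric inequalities. Their refinements in \cite{CCL,BL}, for $\sigma(u)=8\pi$ and for domains with holes, are not contained in \eqref{univ}. We know of no earlier sharp result for $k\ge3$. On the closed sphere, related results are the bound $2d-1$ for the index of a rational map of degree $d$ \cite{EK} and the eigenvalue comparison of \cite{LWX}.
\end{remark}

\begin{remark}
The work closest to Theorem \ref{t2} is the proof by Tang and Wang \cite{TW} of P\'olya's inequality for simply connected planar domains; see also \cite{Baur}. They treat a constant weight by means of unitary transport along the boundary and crossings of its eigenphases. Boundary transport and eigenphases also enter our Lemma \ref{l-bdry}, but in finite rank, and our count comes from an index theorem. The use of such a theorem to count eigenvalues by a flux is suggested by the Aharonov--Casher theory, in particular by \cite{FFGKS}. The inequality of \cite{TW}, in its non-strict form for smooth domains, is the flat limit of our estimate (Remark \ref{r-polya}).
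\end{remark}

The plan is the following. In Section \ref{s2} we construct the reduced energy, and in Section \ref{s3} we count eigenvalues. The theorems are proved in Section \ref{s4}. The appendices contain the computation of a finite part and the examples.

\section{Preliminaries and the reduced energy}\label{s2}

Fix a critical point $\ka$ of $H^m$. Analytic will mean real analytic, also for maps between Banach spaces, and neighbourhoods will be shrunk without notice. Recall that the Sobolev space $W^{2,2}$ of a smooth bounded planar domain is a Banach algebra of continuous functions.

Take $r>0$ such that the closed discs $\overline{B_{2r}(\ka_j)}$ are disjoint and lie in $\Om$. Two more smallness conditions on $r$ appear below. Put
\[
B_j=B_r(\ka_j),\quad A_j=B_j\setminus\overline{B_{r/2}(\ka_j)},\quad
\Gamma=\bigcup_j\de B_j,\quad\Om'=\Om\setminus\bigcup_j\overline{B_j}.
\]
On $\Gamma$, the normal $\nu$ points out of $B_j$, and $[\de_\nu v]$ is the value of $\de_\nu v$ from $B_j$ minus its value from $\Om'$.

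For $\vp\in H^{1/2}(\Gamma)$ let $\hat\vp\in H^1_0(\Om)$ be the extension of $\vp$ which is harmonic off $\Gamma$. The map $\vp\mapsto[\de_\nu\hat\vp]$ is a sum of Dirichlet-to-Neumann operators. Its quadratic form $\int_\Om|\nabla\hat\vp|^2$ is coercive on $H^{1/2}(\Gamma)$, and it is an isomorphism from $\mathcal X:=H^{3/2}(\Gamma)$ onto $H^{1/2}(\Gamma)$. Gradients in $\vp$ refer to the $L^2(\Gamma)$ pairing.

\subsection{The case $\la=0$}

Let $G_j$ be the Green function of $B_j$, extended by zero, and let $R_j(x)=\frac1{2\pi}\log\frac{r^2-|x-\ka_j|^2}{r}$ be its Robin function. For $\vp\in\mathcal X$ and $\xi$ near $\ka$ define
\begin{align*}
W(\vp,\xi)&=\hat\vp+8\pi\sum_jG_j(\cdot,\xi_j),\\
\Psi(\vp,\xi)&=\frac12\int_\Om|\nabla\hat\vp|^2-8\pi\sum_j\big(\hat\vp(\xi_j)+4\pi R_j(\xi_j)\big).
\end{align*}
The function $\Psi$ is analytic. Put $\vp_\xi=U_\xi|_\Gamma$.

\begin{proposition}\label{p-zero}
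The following statements hold.
\begin{itemize}
\item[i)] $\de_\vp\Psi=[\de_\nu W]$ and $\de_{\xi_j}\Psi=-8\pi\nabla\big(W+4\log|\cdot-\xi_j|\big)(\xi_j)$.
\item[ii)] $\de_\vp\Psi(\vp,\xi)=0$ if and only if $\vp=\vp_\xi$. Moreover $W(\vp_\xi,\xi)=U_\xi$ and
\begin{equation}\label{PsiH}
\Psi(\vp_\xi,\xi)=-64\pi^2H^m(\xi),\qquad(\de_\xi\Psi)(\vp_\xi,\xi)=-64\pi^2\nabla H^m(\xi).
\end{equation}
\item[iii)] If $r$ is small, $\de_\xi^2\Psi$ is positive definite at $(\vp_\ka,\ka)$.
\end{itemize}
\end{proposition}

\begin{proof}
Part i) follows from Poisson's formula $\int_{\de B_j}\eta\,\de_\nu G_j(\cdot,\xi_j)=-\hat\eta(\xi_j)$ and from the symmetry of the regular part of $G_j$.

The jump $[\de_\nu W]$ vanishes exactly when $-\Delta W=8\pi\sum_j\delta_{\xi_j}$ in $\Om$, that is, when $W=U_\xi$. This is equivalent to $\vp=\vp_\xi$. Testing $\de_\vp\Psi=0$ with $\vp_\xi$ gives $\int|\nabla\hat\vp_\xi|^2=8\pi\sum_j\hat\vp_\xi(\xi_j)$, while
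\[
\hat\vp_\xi(\xi_j)=8\pi\Big(R(\xi_j)+\sum_{i\ne j}G(\xi_j,\xi_i)-R_j(\xi_j)\Big).
\]
This yields the first identity in \eqref{PsiH}, and the second follows by differentiation.

In $B_j$ we have $\hat\vp_\ka=U_\ka+4\log(|z-\ka_j|/r)$, whose Hessian at $\ka_j$ does not depend on $r$. Since $\Hess R_j(\ka_j)=-I/(\pi r^2)$, we get iii).
\end{proof}

By \eqref{PsiH}, iii) and the implicit function theorem, there is an analytic map $p$ with $p(\vp_\ka)=\ka$ such that, near $(\vp_\ka,\ka)$,
\begin{equation}\label{defp}
\de_\xi\Psi(\vp,\xi)=0\iff\xi=p(\vp).
\end{equation}

\subsection{The case of small $\la$}

For $(\psi,\xi)$ near $(\vp_\ka,\ka)$, let $P_j$ be the holomorphic function in $B_j$ with $2\re P_j=W(\psi,\xi)+4\log|z-\xi_j|$ and $\im P_j(\ka_j)=0$. Write
\begin{equation}\label{deff}
\frac{e^{P_j}}{(z-\xi_j)^2}=f_j'+\frac{\rho_j}{z-\xi_j},\qquad\rho_j=P_j'(\xi_j)e^{P_j(\xi_j)},
\end{equation}
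where $f_j$ has a simple pole at $\xi_j$ and no constant term in its Laurent series there. The squared modulus of \eqref{deff} is $e^{W(\psi,\xi)}$.

The function $P_j\in W^{2,2}(B_j)$ depends analytically on $(\psi,\xi)$. So does $f_j\in W^{2,2}(A_j)$, since it is a primitive normalized by $\int_{\de B_j}f_j\,dz/(z-\xi_j)=0$. By Cauchy's formula the same holds for $(z-\xi_j)f_j\in W^{2,2}(B_j)$.

At $(\vp_\ka,\ka)$ the function $f_j$ does not depend on $r$ and has a simple pole at $\ka_j$. We may therefore fix $r$ so small that
\begin{equation}\label{mono}
\de_\nu|f_j|^2<0\quad\text{on }\de B_j .
\end{equation}
This persists near $(\vp_\ka,\ka)$, because by \eqref{deff} both $f_j$ and $f_j'$ vary continuously in $C(\de B_j)$.

Now take $\xi=p(\psi)$. Then $\rho_j=0$ by Proposition \ref{p-zero} i). Define
\begin{equation}\label{inner}
u_\la[\psi]=W(\psi,p(\psi))-2\log\Big(1+\frac\la8|f_j|^2\Big)
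=\log\frac{|f_j'|^2}{(1+\frac\la8|f_j|^2)^2}\quad\text{in }B_j .
\end{equation}
For $\la>0$ the singularities at $\xi_j$ cancel, and \eqref{inner} is Liouville's formula for a solution of $-\Delta u=\la e^u$ in $B_j$. This solution depends smoothly on $\la>0$ and $\psi$ in $W^{2,2}(B_j)$.

The essential point is that its restriction to $A_j$ is analytic in $(\la,\psi)$, with values in $W^{2,2}(A_j)$, on a \emph{full} neighbourhood of $(0,\vp_\ka)$. The map $\psi\mapsto u_\la[\psi]|_\Gamma\in\mathcal X$ is the identity for $\la=0$. Hence it has a local inverse $\psi=\psi(\la,\vp)$, analytic in both variables.

In $\Om'$, the implicit function theorem gives a unique solution of $-\Delta u=\la e^u$ near $U_\ka$ in $W^{2,2}(\Om')$ with $u=\vp$ on $\Gamma$ and $u=0$ on $\de\Om$. It is analytic in $(\la,\vp)$ near $(0,\vp_\ka)$.

Let $u^{\la,\vp}$ be equal to this solution in $\Om'$ and to $u_\la[\psi(\la,\vp)]$ in the discs (in the annuli $A_j$ only, if $\la<0$). Then $u^{0,\vp}=W(\vp,p(\vp))$, and $[\de_\nu u^{\la,\vp}]\in H^{1/2}(\Gamma)$ is analytic in $(\la,\vp)$. For $\la>0$, the function $u^{\la,\vp}$ solves \eqref{G} if and only if this jump vanishes.

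\begin{proposition}\label{p-energy}
The function $T(\vp,\xi)=\fp\int_\Om e^{W(\vp,\xi)}$ is analytic near $(\vp_\ka,\ka)$. There is a function $E_\la(\vp)$, analytic in $(\la,\vp)$ near $(0,\vp_\ka)$, such that
\[
\de_\vp E_\la(\vp)=[\de_\nu u^{\la,\vp}],\quad E_0(\vp)=\Psi(\vp,p(\vp)),\quad
\de_\la E_\la(\vp)\big|_{\la=0}=-T(\vp,p(\vp)).
\]
\end{proposition}

\begin{proof}
Lemma \ref{l-fp} expresses $T$ as $\int_{\Om'}e^{\hat\vp}$ plus integrals over the circles $\de B_j$ involving only $f_j$, $\rho_j$ and $\xi_j$. So $T$ is analytic, and
\begin{equation}\label{Tp}
T(\vp,p(\vp))=\int_{\Om'}e^{\hat\vp}+\frac14\sum_j\int_{\de B_j}\de_\nu|f_j|^2 .
\end{equation}

Let $\la>0$ and $u=u^{\la,\vp}$. From \eqref{inner},
\begin{equation}\label{locmass}
\la\int_{B_j}e^u=-\int_{\de B_j}\de_\nu u=8\pi+2\int_{\de B_j}\de_\nu\log\Big(1+\frac\la8|f_j|^2\Big).
\end{equation}
Consider $J(\la,\vp)=\frac12\int_\Om|\nabla u|^2-\la\int_\Om e^u+8\pi m\log\la$. Since $u$ solves the equation off $\Gamma$ and equals $\vp$ on $\Gamma$, integration by parts gives $\de_\vp J=[\de_\nu u]$ and
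\[
\de_\la J=-\int_\Om e^u+\frac{8\pi m}\la
=-\int_{\Om'}e^u-\frac2\la\sum_j\int_{\de B_j}\de_\nu\log\Big(1+\frac\la8|f_j|^2\Big).
\]
Both expressions extend analytically to a ball around $(0,\vp_\ka)$ in $\R\times\mathcal X$. The resulting one-form is closed where $\la>0$, hence on the whole ball. It therefore has an analytic primitive $E$.

The formula for $\de_\la E$ at $\la=0$ follows from \eqref{Tp}. By Proposition \ref{p-zero} i) and \eqref{defp}, the functions $E_0$ and $\Psi(\cdot,p(\cdot))$ have the same gradient. We choose the additive constant in $E$ so that they agree.
\end{proof}

The next proposition shows that this construction misses no blow-up solution.

\begin{proposition}\label{p-seq}
Suppose that $u_n$ blows up at $\ka$, and let $\vp_n=u_n|_\Gamma$. Then $\vp_n\to\vp_\ka$ in $\mathcal X$, and $u_n=u^{\la_n,\vp_n}$ for large $n$.
\end{proposition}

\begin{proof}
The convergence, and the equality in $\Om'$, follow from \eqref{blow} and local uniqueness. Fix $j$ and let $x_n$ be a maximum point of $u_n$ in $\overline{B_j}$. By \eqref{blow}, $u_n(x_n)\to\infty$ and $x_n\to\ka_j$.

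The equation implies that $q_n=(u_n)_{zz}-\frac12(u_n)_z^2$ is holomorphic. By \eqref{blow} and the maximum principle, $q_n$ converges uniformly in $B_{2r}(\ka_j)$. Let $y_{1,n},y_{2,n}$ be the holomorphic solutions of $y''+\frac12q_ny=0$ in this disc with $(y,y')(x_n)=(1,0)$ and $(0,1)$, respectively. They converge locally uniformly to limits $y_1,y_2$, and $y_2$ has a simple zero at $\ka_j$.

The real function $\chi=e^{-u_n/2}$ satisfies $\chi_{zz}+\frac12q_n\chi=0$ and the conjugate equation. It is therefore a combination of the products $y_{i,n}\overline{y_{k,n}}$ with constant coefficients. At $x_n$ we have $\chi_z=0$ and $\chi\chi_{z\bar z}=\la_n/8$. Hence
\[
e^{-u_n/2}=a_n|y_{1,n}|^2+b_n|y_{2,n}|^2,\qquad a_n=e^{-u_n(x_n)/2}\to0,\qquad a_nb_n=\la_n/8 .
\]
By \eqref{blow}, $b_n|y_{2,n}|^2\to e^{-U_\ka/2}$ away from $\ka_j$. So $b_n$ has a finite positive limit and $y_2$ vanishes only at $\ka_j$. By Hurwitz's theorem, $x_n$ is the only zero of $y_{2,n}$ in $B_{3r/2}(\ka_j)$ for large $n$.

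Put $F_n=y_{1,n}/(b_ny_{2,n})$. Then $F_n'=-1/(b_ny_{2,n}^2)$ and
\[
u_n=\log|F_n'|^2-2\log\Big(1+\frac{\la_n}8|F_n|^2\Big).
\]
Let $\psi_n=\log|F_n'|^2$ on $\de B_j$, and do the same for each $j$. Since $F_n$ converges near $\de B_j$, we have $\psi_n\to\vp_\ka$ in $\mathcal X$.

With $w=z-x_n$ we have $y_{1,n}=1+O(w^2)$ and $y_{2,n}=w+O(w^3)$. Thus $F_n$ has no constant term at $x_n$. Also $\log|F_n'|^2+4\log|w|$ is harmonic in $B_j$, with a critical point at $x_n$. By Proposition \ref{p-zero} i) and \eqref{defp}, the $m$ maximum points form the configuration $p(\psi_n)$. Consequently $F_n$ is the corresponding $f_j$, up to a constant factor of modulus one. So $u_n=u_{\la_n}[\psi_n]$ in the discs, and $\psi_n=\psi(\la_n,\vp_n)$ for large $n$.
\end{proof}

\section{Estimates for the number of eigenvalues}\label{s3}

\subsection{Eigenvalues below $l(l+1)/2$}

This subsection is independent of Section \ref{s2}. Let $\omega$ be a smooth bounded planar domain with $h+1$ boundary components. Let $V=e^U\in C^\infty(\overline\omega)$ satisfy
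\[
-\Delta U=V\quad\text{in }\omega,
\]
with no boundary condition. Fix $l\ge1$ and put $\alpha=l(l+1)/2$.

On $\C^l$, with basis $e_1,\dots,e_l$ and Hermitian product linear in the first argument, define
\[
Ne_k=ke_k,\qquad Se_k=\sqrt{\alpha-\tfrac{k(k+1)}2}\;e_{k+1}\quad(k<l),\qquad Se_l=0 .
\]
Let $\Pi$ be the orthogonal projection onto $\C e_1$. One checks on the basis that
\begin{equation}\label{comm}
[N,S]=S,\qquad[N,S^*]=-S^*,\qquad[S,S^*]=N-\alpha\Pi,\qquad\operatorname{tr}N=\alpha .
\end{equation}
Set
\[
A=\tfrac12\big(U_{\bar z}N+V^{1/2}S\big),\qquad\cL=\de_{\bar z}+A,\qquad\cL'=\de_z-A^* .
\]
Parametrize $\de\omega$ by arc length $s$, with $\omega$ on the left, and write
\[
\nabla_s=\bar z_s\cL+z_s\cL'=\de_s+\bar z_sA-z_sA^* .
\]

\begin{lemma}\label{l-boch}
For $X\in W^{2,2}(\omega;\C^l)$,
\begin{equation}\label{boch}
\int_\omega|\cL X|^2-\frac\alpha4\int_\omega V|X_1|^2
=\int_\omega|\cL'X|^2+\frac12\int_{\de\omega}\re\langle i\nabla_sX,X\rangle\,ds .
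\end{equation}
\end{lemma}

\begin{proof}
We have $[\cL,\cL']=-\de_zA-\de_{\bar z}A^*-[A,A^*]$. From $U_{z\bar z}=-V/4$ and \eqref{comm},
\begin{align*}
\de_zA+\de_{\bar z}A^*&=-\tfrac14VN+\tfrac14V^{1/2}(U_zS+U_{\bar z}S^*),\\
[A,A^*]&=\tfrac14V(N-\alpha\Pi)-\tfrac14V^{1/2}(U_zS+U_{\bar z}S^*).
\end{align*}
Hence $[\cL,\cL']=\frac\alpha4V\Pi$. For smooth $X$,
\begin{align*}
\de_z\langle\cL X,X\rangle&=\langle\cL'\cL X,X\rangle+|\cL X|^2,\\
\de_{\bar z}\langle\cL'X,X\rangle&=\langle\cL\cL'X,X\rangle+|\cL'X|^2 .
\end{align*}
Subtract and integrate, using $\int_\omega\de_zg=\frac i2\int_{\de\omega}g\,d\bar z$ and $\int_\omega\de_{\bar z}g=-\frac i2\int_{\de\omega}g\,dz$. Taking real parts gives \eqref{boch}. The general case follows by density.
\end{proof}

We use the Riemann--Roch theorem in the following form \cite[Theorem C.1.10]{MS}. Let $\mathcal F$ be a smooth real subbundle of $\de\omega\times\C^l$, locally of the form $\mathcal F(s)=Z(s)\R^l$ with $Z(s)$ unitary. Its Maslov index $\mathfrak m(\mathcal F)$ is the sum, over the oriented boundary components, of the winding numbers of $(\det Z)^2$. Then
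\[
\cL:\ W^{2,2}_{\mathcal F}:=\{X\in W^{2,2}(\omega;\C^l):X\in\mathcal F\text{ on }\de\omega\}\longrightarrow W^{1,2}(\omega;\C^l)
\]
is a Fredholm operator of real index $l(1-h)+\mathfrak m(\mathcal F)$.

\begin{lemma}\label{l-bdry}
There are such a bundle $\mathcal F$ and a constant $c>0$ for which
\[
\mathfrak m(\mathcal F)\ge-\frac\alpha{2\pi}\int_\omega V-l(h+1)
\]
and $\re\langle i\nabla_sX,X\rangle\ge c|X|^2$ on $\de\omega$ for all $X\in W^{2,2}_{\mathcal F}$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a boundary component, of length $|\gamma|$. The matrix $\bar z_sA-z_sA^*$ is skew-Hermitian, so the monodromy of $\nabla_s$ along $\gamma$ is unitary. Starting from an orthonormal basis of its eigenvectors, we get a unitary matrix $\Phi(s)$ with
\[
\nabla_s\Phi=0,\qquad\Phi(s+|\gamma|)=\Phi(s)\diag(e^{i\beta_1},\dots,e^{i\beta_l}).
\]
Choose $\theta_k\in(0,\pi]$ with $\theta_k\equiv\beta_k$ modulo $\pi$. Put $\Theta=\diag(\theta_1,\dots,\theta_l)$ and $Z(s)=\Phi(s)e^{-is\Theta/|\gamma|}$. Then $Z(s+|\gamma|)=Z(s)\diag(\pm1,\dots,\pm1)$, so $\mathcal F=Z\R^l$ is well defined on $\gamma$.

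If $X=Zy$ with $y$ real, then $\nabla_sX=Z(y'-i\Theta y/|\gamma|)$. Hence
\[
\re\langle i\nabla_sX,X\rangle=\frac{\Theta y\cdot y}{|\gamma|}\ge c|X|^2 .
\]

Next, $\operatorname{tr}(\bar z_sA-z_sA^*)=-\frac{i\alpha}2\de_\nu U$, where $\nu$ is the outer normal of $\omega$. So $(\det\Phi)'=\frac{i\alpha}2\,\de_\nu U\det\Phi$, and the winding number of $(\det Z)^2$ along $\gamma$ is
\[
\frac\alpha{2\pi}\int_\gamma\de_\nu U-\frac1\pi\sum_k\theta_k\ge\frac\alpha{2\pi}\int_\gamma\de_\nu U-l .
\]
Sum over $\gamma$ and use $\int_{\de\omega}\de_\nu U=-\int_\omega V$.
\end{proof}

\begin{proposition}\label{p-count}
The number $d$ of eigenvalues $\mu\le\alpha$ of $-\Delta v=\mu Vv$, $v\in H^1_0(\omega)$, satisfies
\[
d\le\frac\alpha{4\pi}\int_\omega V+lh .
\]
\end{proposition}

\begin{proof}
Let $\mathcal E$ be the complex span of the corresponding eigenfunctions. It has real dimension $2d$. With $\mathcal F$ as in Lemma \ref{l-bdry}, the real linear map
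\[
W^{2,2}_{\mathcal F}\times\mathcal E\to W^{1,2}(\omega;\C^l),\qquad(X,w)\mapsto\cL X-\tfrac12V^{1/2}we_1,
\]
is Fredholm, of index
\[
2d+l(1-h)+\mathfrak m(\mathcal F)\ge2d-\frac\alpha{2\pi}\int_\omega V-2lh .
\]
It suffices to prove that this map is injective, since its index is then non-positive.

Suppose $\cL X=\frac12V^{1/2}we_1$. With $Y=V^{1/2}X_1$, the first component of this equation reads $2Y_{\bar z}=Vw$. As $w$ vanishes on $\de\omega$ and belongs to $\mathcal E$,
\[
4\int_\omega|w_z|^2=\int_\omega|\nabla w|^2\le\alpha\int_\omega V|w|^2 .
\]
Therefore
\[
\int_\omega V|w|^2=-2\int_\omega Y\,\overline{w_z}\le\|Y\|_{L^2}\Big(\alpha\int_\omega V|w|^2\Big)^{1/2},
\]
which gives $4\int|\cL X|^2=\int V|w|^2\le\alpha\int V|X_1|^2$.

Thus the left side of \eqref{boch} is non-positive. By Lemma \ref{l-bdry}, $\cL'X=0$ in $\omega$ and $X=0$ on $\de\omega$. The last component of $\cL'X=0$ says that $V^{-l/2}X_l$ is antiholomorphic, so $X_l=0$. Then $V^{-(l-1)/2}X_{l-1}$ is antiholomorphic, and so on. We conclude that $X=0$, and hence $w=0$.
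\end{proof}

\begin{remark}\label{r-polya}
Take $h=0$ and $V=8\ep^2(1+\ep^2|z|^2)^{-2}$, with $8\ep^2\alpha=\Lambda'$ fixed. As $l\to\infty$, $\alpha V\to\Lambda'$ uniformly on $\omega$. So for $\Lambda<\Lambda'$ the Dirichlet Laplacian has at most $\Lambda'|\omega|/4\pi$ eigenvalues in $[0,\Lambda]$. Letting $\Lambda'\downarrow\Lambda$ gives P\'olya's inequality, known from \cite{TW}.
\end{remark}

\subsection{Eigenvalues below $1$ for $u^{\la,\vp}$}

For a solution $u$ of \eqref{G} let $Q(v)=\int_\Om(|\nabla v|^2-\la e^uv^2)$ on $H^1_0(\Om)$. Then $\ind(u)$ is the index of $Q$, and $\inds(u)$ is its index plus its nullity.

\begin{proposition}\label{p-split}
Let $(\la,\vp)$ be close to $(0,\vp_\ka)$, with $\la>0$ and $\de_\vp E_\la(\vp)=0$, and let $u=u^{\la,\vp}$. Then $\de^2_\vp E_\la(\vp)$ extends to a bounded form on $H^{1/2}(\Gamma)$. This form has the same nullity as $Q$, and its index is $\ind(u)-m$.
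\end{proposition}

\begin{proof}
The form $Q$ is coercive on $H^1_0(\Om')$, because $\la e^u=O(\la)$ in $\Om'$.

By \eqref{mono} and \eqref{locmass}, $\la\int_{B_j}e^u<8\pi$. Proposition \ref{p-count} with $l=1$ shows that at most one Dirichlet eigenvalue in $B_j$ is $\le1$. On the other hand,
\[
v=\frac{\la|f_j|^2-8}{\la|f_j|^2+8}
\]
solves $-\Delta v=\la e^uv$ in $B_j$. It equals $1$ at the pole of $f_j$, and it is negative on $\de B_j$ for small $\la$. Thus $v^+\ne0$ and $Q(v^+)=0$. Since $v^+$ vanishes near $\de B_j$, it is not a first eigenfunction, so the first eigenvalue is $<1$. Hence $Q$ is non-degenerate of index one on $H^1_0(B_j)$.

It follows that each $\eta\in H^{1/2}(\Gamma)$ has a unique extension $v_\eta\in H^1_0(\Om)$ solving the linearized equation off $\Gamma$. The decomposition
\[
H^1_0(\Om)=H^1_0(\Om')\oplus\bigoplus_jH^1_0(B_j)\oplus\{v_\eta:\eta\in H^{1/2}(\Gamma)\}
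\]
is $Q$-orthogonal. For $\eta\in\mathcal X$, the function $v_\eta$ is the derivative of $u^{\la,\vp}$ in the direction $\eta$. Therefore
\[
Q(v_\eta)=\int_\Gamma[\de_\nu v_\eta]\,\eta=\de^2_\vp E_\la(\vp)[\eta,\eta].
\]
Index and nullity are additive over the decomposition, and the claim follows.
\end{proof}

\section{Proof of Theorems \ref{t1}, \ref{t2} and \ref{t3}}\label{s4}

\begin{proof}[Proof of Theorem \ref{t1}]
Consider the analytic function
\[
\Psi_\la(\vp,\xi)=\Psi(\vp,\xi)+E_\la(\vp)-E_0(\vp).
\]
We eliminate each of its two variables in turn and compare the results.

\emph{Step 1: the correspondence.} By \eqref{defp}, $\de_\xi\Psi_\la=0$ if and only if $\xi=p(\vp)$. By Proposition \ref{p-energy},
\[
\Psi_\la(\vp,p(\vp))=E_\la(\vp).
\]
On the other hand, $\de^2_\vp\Psi:\mathcal X\to H^{1/2}(\Gamma)$ is an isomorphism. So near $(0,\vp_\ka,\ka)$ the equation $\de_\vp\Psi_\la=0$ has a unique solution $\vp=\vp(\la,\xi)$. It is analytic, and $\vp(0,\xi)=\vp_\xi$. Define
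\[
\widetilde H_\la(\xi)=-\frac1{64\pi^2}\Psi_\la(\vp(\la,\xi),\xi).
\]
This function is analytic, and $\widetilde H_0=H^m$ by \eqref{PsiH}.

Near the base point, the critical points of $\widetilde H_\la$, of $\Psi_\la$ and of $E_\la$ correspond to one another through $\vp=\vp(\la,\xi)$ and $\xi=p(\vp)$. For $\la>0$ and a critical point $\xi$ of $\widetilde H_\la$, put $u_{\la,\xi}=u^{\la,\vp(\la,\xi)}$. It solves \eqref{G}, and it determines $\xi=p(u_{\la,\xi}|_\Gamma)$.

If $u_n$ blows up at $\ka$, Proposition \ref{p-seq} shows that $\vp_n$ is a critical point of $E_{\la_n}$ for large $n$. Hence $u_n=u_{\la_n,\xi_n}$ with $\xi_n=p(\vp_n)\to\ka$. Conversely, let $\la_n\to0$ and $\xi_n\to\ka$. Then $\vp(\la_n,\xi_n)\to\vp_\ka$, and by construction $u_{\la_n,\xi_n}\to U_\ka$ uniformly on compact subsets of $\overline\Om\setminus\{\ka_1,\dots,\ka_m\}$. Elliptic estimates give \eqref{blow}. This proves i) for $\widetilde H_\la$.

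\emph{Step 2: the indices.} The operator $\de_\vp^2(E_\la-E_0)$ is symmetric and has norm $O(\la)$ from $H^{3/2}(\Gamma)$ to $H^{1/2}(\Gamma)$. By duality it has norm $O(\la)$ from $H^{-1/2}$ to $H^{-3/2}$, and by interpolation from $H^{1/2}$ to $H^{-1/2}$.

So the Hessian of $\Psi_\la$ extends to a bounded form on $H^{1/2}(\Gamma)\times\R^{2m}$, which is coercive on the first factor for small $\la$. It is also coercive on the second factor, by Proposition \ref{p-zero} iii).

If a bounded symmetric form is coercive on a closed subspace, the whole space is the direct sum of that subspace and its orthogonal complement for the form. The form then has the same index and nullity as its restriction to this complement. We apply this twice at a critical point of $\Psi_\la$. The complement of the second factor is the graph of $p'(\vp)$, where the form equals $\de_\vp^2E_\la$. The complement of the first factor is the graph of $\de_\xi\vp(\la,\xi)$, where it equals $-64\pi^2\Hess\widetilde H_\la$.

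These two forms therefore have the same index and the same nullity. Proposition \ref{p-split} now gives \eqref{exact} for $\widetilde H_\la$.

\emph{Step 3: the first coefficient.} Put $\xi^\sharp=p(\vp_\xi)$. Since $\de_\vp\Psi(\vp_\xi,\xi)=0$, Proposition \ref{p-energy} gives
\[
64\pi^2\,\de_\la\widetilde H_\la(\xi)\big|_{\la=0}=T(\vp_\xi,\xi^\sharp),\qquad\text{whereas}\qquad D(\xi)=T(\vp_\xi,\xi).
\]
The difference of these two functions is the scalar product of $\xi-\xi^\sharp$ with an analytic vector field. Moreover $(\de_\xi\Psi)(\vp_\xi,\xi^\sharp)=0$, so by \eqref{PsiH}
\[
-64\pi^2\nabla H^m(\xi)=\Big(\int_0^1(\de_\xi^2\Psi)\big(\vp_\xi,\xi^\sharp+t(\xi-\xi^\sharp)\big)\,dt\Big)(\xi-\xi^\sharp).
\]
The matrix in parentheses is analytic and invertible near $\ka$. Hence there is an analytic vector field $b$ with
\[
\de_\la\widetilde H_\la\big|_{\la=0}=\frac{D}{64\pi^2}+b\cdot\nabla H^m .
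\]
The function $H^m_\la(\xi)=\widetilde H_\la(\xi-\la b(\xi))$ satisfies \eqref{exp}. For small $\la$, the map $\xi\mapsto\xi-\la b(\xi)$ is a diffeomorphism close to the identity on a fixed ball around $\ka$. It preserves critical points together with their indices and nullities. After relabelling the solutions by this map, i) and ii) hold for $H^m_\la$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
The lower bound is contained in \eqref{exact}. For the upper bound it suffices, by \eqref{exact} and continuity, to show that $\inds\{-H^m(\ka)\}\le m$.

The function $H^m$ differs from $\frac12\sum_{i,j}K(\xi_i,\xi_j)$ by a pluriharmonic function. By Schiffer's formula \cite{Be}, the Bergman kernel of $\Om$ is $\mathcal B(z,w)=-4\de_z\de_{\bar w}K(z,w)$. Thus
\[
-\de_{\xi_i}\de_{\bar\xi_j}H^m(\ka)=\tfrac14\mathcal B(\ka_i,\ka_j).
\]
This Gram matrix is positive definite, because evaluations at distinct points are linearly independent on polynomials.

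So the real quadratic form $q$ of $-\Hess H^m(\ka)$ satisfies $q(a)+q(ia)>0$ for all $a\in\C^m\setminus\{0\}$. If $q\le0$ on a real subspace $M$, then $M\cap iM=\{0\}$, and hence $\dim M\le m$. The last assertion of the corollary is Example \ref{ex2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Apply Proposition \ref{p-count} with $\omega=\Om$ and $V=\la e^u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Since $\Om$ is simply connected, there is an orientation preserving local isometry from $(\overline\Om,\frac\la2e^u|dz|^2)$ to the unit sphere. The image of $\de\Om$ is a closed curve of length $\sqrt{\la/2}\,|\de\Om|<2\pi$. Such a curve lies in an open hemisphere \cite{Ho}. After a rotation and a stereographic projection we get a locally univalent meromorphic function $f$ with
\[
\la e^u=\frac{8|f'|^2}{(1+|f|^2)^2},\qquad|f|<1\ \text{ on }\de\Om .
\]
Let $m$ be the number of its poles. The distribution $2\Delta\log(1+|f|^2)$ equals $\la e^u$ minus a Dirac mass $8\pi$ at each pole. Hence
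\[
|\sigma(u)-8\pi m|\le\int_{\de\Om}\frac{4|f||f'|}{1+|f|^2}<\sqrt{2\la}\,|\de\Om|<4\pi .
\]
By \eqref{univ}, $\inds(u)<2m+1$.

Choose $\tau$ with $\max_{\de\Om}|f|<\tau<1$. Over the spherical cap $\{|\zeta|>\tau\}\cup\{\infty\}$, the map $f$ is a proper local isometry. So the preimage of this cap consists of $m$ disjoint isometric copies of it. The cap strictly contains a hemisphere, so its first Dirichlet eigenvalue is less than $2$. Each copy therefore supports a function on which $Q<0$, and $\ind(u)\ge m$.

Finally, on the unit disc with $\la=2$ we have $\la|\de\Om|^2=8\pi^2$. The solution $u=2\log\frac2{1+|z|^2}$ has $\mu^1=1$, with eigenfunction $\frac{1-|z|^2}{1+|z|^2}$. Thus $\ind(u)=0$ and $\inds(u)=1$, and no integer $m$ satisfies the conclusion.
\end{proof}

\appendix
\section{Computation of a finite part}

\begin{lemma}\label{l-fp}
Let $B$ be a smooth bounded domain, $\xi\in B$, $w=z-\xi$ and $\rho\in\C$. Let $f$ be holomorphic in $B\setminus\{\xi\}$ and $C^1$ up to $\de B$, with a simple pole and no constant term at $\xi$. Then
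\[
\fp\int_B\Big|f'+\frac\rho w\Big|^2=\frac14\int_{\de B}\de_\nu\Big(|f|^2+4\re(\bar\rho f)\log|w|+2|\rho|^2\log^2|w|\Big).
\]
\end{lemma}

\begin{proof}
Call $k$ the function in parentheses on the right. Away from $\xi$ we have $\frac14\Delta k=|f'+\rho/w|^2$. Write $f=\sum_{n\ge-1}c_nw^n$, with $c_0=0$. The mean of $k$ over $|w|=\ep$ is
\[
\bar k(\ep)=\sum_n|c_n|^2\ep^{2n}+2|\rho|^2\log^2\ep .
\]
In the divergence theorem on $B\setminus B_\ep(\xi)$, the inner circle contributes
\[
-\frac\pi2\,\ep\,\bar k'(\ep)=\pi|c_{-1}|^2\ep^{-2}-2\pi|\rho|^2\log\ep+O(\ep^2),
\]
which has no constant term.
\end{proof}

\section{Examples}

Let $\mathbb D$ be the unit disc. If $g:\mathbb D\to\Om$ is conformal, then
\begin{equation}\label{rad}
4\pi H^1(g(z))=\log\big((1-|z|^2)|g'(z)|\big).
\end{equation}

\begin{example}[Two indices at one point]\label{ex1}
Let $\Om=g(\mathbb D)$, where
\[
g(z)=\frac z{1-z^2/3}+\ep(z^4-10z^6).
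\]
The first term is univalent for $|z|<\sqrt3$. So we can fix $\ep>0$ such that $g$ is univalent near $\overline{\mathbb D}$. With $z=t+iy$, \eqref{rad} gives
\[
4\pi H^1(g(z))=-2y^2+4\ep(t^3-3ty^2)+O(|z|^4).
\]
Thus $\ka=0$ is a degenerate critical point, and \eqref{old} only says that the index is $1$ or $2$.

We compute the derivative of $D$ along the real axis. For real $t$ let $g_t(z)=g(\frac{z+t}{1+tz})$ and write $g_t'=\sum_{n\ge1}b_n(t)z^{n-1}$. At $t=0$,
\[
(b_1,\dots,b_7)=\big(1,\,0,\,1,\,4\ep,\,\tfrac59,\,-60\ep,\,\tfrac7{27}\big),
\]
and the remaining $b_n$ with $n$ even vanish. Since $\de_tg_t=(1-z^2)g'$ at $t=0$, we have $b_n'(0)=n(b_{n+1}-b_{n-1})$, with $b_0=0$. In particular $b_1'(0)=0$ and $b_2(t)=O(t^2)$.

For $\xi=g(t)$ we have $e^{U_\xi}=|g_t^{-1}|^{-4}$. Apply Lemma \ref{l-fp} in $\Om$ to $f'+\rho/w=(g_t^{-1})^{-2}$. The corresponding one-form pulls back to $g_t'(z)z^{-2}dz$. Hence $\rho=b_2(t)$, and up to a bounded constant and an error $O(|b_2|)$ in $C^1(\overline{\mathbb D})$,
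\[
f\circ g_t=-\frac{b_1}z+\sum_{n\ge3}\frac{b_n}{n-2}z^{n-2}.
\]
The integral $\int\de_\nu|f|^2$ is conformally invariant and does not change when a constant is added to $f$. Therefore
\[
D(g(t))=\pi\Big(-b_1(t)^2+\sum_{n\ge3}\frac{b_n(t)^2}{n-2}\Big)+O(t^2),
\]
and
\[
\frac d{dt}D(g(t))\Big|_{t=0}=4\pi\sum_{n\ge3}\frac{b_nb_{n+1}}{(n-1)(n-2)}
=4\pi\ep\Big(2+\frac{10}{27}-\frac{25}9-\frac79\Big)=-\frac{128\pi}{27}\ep .
\]

Now consider $4\pi H^1_\la(g(t+iy))$. By \eqref{exp}, it has a non-degenerate maximum in $y$ at an analytic function $y(\la,t)=O(|t|^3+|\la|)$. The maximum value $k(\la,t)$ satisfies
\[
\de_tk=12\ep t^2-\frac8{27}\ep\la+O(|t|^3+|\la t|+\la^2).
\]
For small $\la>0$ this has two simple zeros $t_\pm=\pm\sqrt{2\la}/9+O(\la)$. The point $t_-$ gives a non-degenerate maximum of $H^1_\la$, and $t_+$ gives a non-degenerate saddle. By Theorem \ref{t1}, there are two families of non-degenerate solutions blowing up at $0$, with Morse indices $1$ and $2$.
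\end{example}

\begin{example}[All indices from $m$ to $2m$]\label{ex2}
By \eqref{rad}, $H^1$ has a non-degenerate maximum at the centre of a disc. For $g(z)=z/(1-z^2/2)$ it has a non-degenerate saddle at $0\in g(\mathbb D)$, since the right side of \eqref{rad} is $-|z|^2+\frac32\re z^2+O(|z|^4)$.

Let $0\le k\le m$. Let $\Om_0$ be the union of $k$ translates of $g(\mathbb D)$ and $m-k$ discs, with disjoint closures. Its Green function $G_0$ vanishes between different components. So the $m$ centres form a non-degenerate critical point of its Hamiltonian, at which $-H^m$ has index $k$.

Join the components in a chain by thin channels. This gives smooth simply connected domains $\Om_\delta\supset\Om_0$, contained in a fixed ball, such that the length of $\de\Om_0\cap\Om_\delta$ tends to zero with $\delta$. For $y$ in a compact subset of $\Om_0$, the function $G_\delta(\cdot,y)-G_0(\cdot,y)$ is harmonic in $\Om_0$. Its boundary values are uniformly bounded and supported in $\overline{\de\Om_0\cap\Om_\delta}$. Hence $G_\delta-G_0\to0$ locally uniformly in $\Om_0\times\Om_0$. Being harmonic in each variable, it converges with all derivatives.

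So the critical point persists in $\Om_\delta$ for small $\delta$, non-degenerate and with the same index. For such a fixed $\delta$ it also persists for $H^m_\la$ with $\la$ small. Theorem \ref{t1} gives blow-up solutions of Morse index $m+k$.
\end{example}

\begin{example}[The topological term]\label{ex3}
For $\beta>1$, the function
\[
V=\frac{2\beta^2}{|z|^2\cosh^2(\beta\log|z|)}
\]
satisfies $-\Delta\log V=V$ in $\C\setminus\{0\}$ and has integral $8\pi\beta$. For small $\la$ the set $\{V>\la\}$ is an annulus, on which $u=\log(V/\la)$ solves \eqref{G}. These annuli exhaust $\C\setminus\{0\}$ as $\la\to0$.

In the coordinates $z=e^{t+i\theta}$, the form $Q$ is that of $-\de_t^2-\de_\theta^2-2\beta^2\cosh^{-2}(\beta t)$. On the whole cylinder, the products of $1/\cosh(\beta t)$ with $1$, $\cos\theta$ and $\sin\theta$ are eigenfunctions. Their eigenvalues $-\beta^2$, $1-\beta^2$ and $1-\beta^2$ are negative. Cutting them off, we get $\ind(u)\ge3$ for small $\la$, while $\sigma(u)/4\pi<2\beta$. Letting $\beta\downarrow1$ shows that, for $h=1$, the last term of \eqref{univ} cannot be replaced by any number less than $1$.
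\end{example}

\end{document}
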